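# A short proof of the trajectory attractor theorem for the damped 3D Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilyin, Kostianko and Zelik proved that the damped 3D Euler equations have a trajectory attractor, and that the Euler–Bardina attractors converge to it upper semicontinuously. We give a short, self-contained proof of their full theorem, including the description of the attractor by complete trajectories. All the assertions are read off from one decreasing sequence of compact sets. We use no dissipative solutions, no estimate or semicontinuity property of the $M$-functional, and no abstract attractor theorem.

## 1. The theorem

We work on the torus $\mathbb T=(\mathbb R/2\pi\mathbb Z)^3$. Let $H$ be the space of divergence-free fields in $L^2(\mathbb T)^3$, and let $V=H\cap H^1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\|v\|_s=\|(1-\Delta)^{s/2}v\|$ for the norm of $H^s$.

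Fix $\gamma>0$ and $g\in L^2(\mathbb T)^3$. For $\alpha>0$, an *$\alpha$-solution* on an interval $I$ is a function $u\in C^1(I;V)$ satisfying the damped Euler–Bardina equation
$$
(1-\alpha\Delta)(\partial_tu+\gamma u)+(u\cdot\nabla)u+\nabla p=g. \tag{1}
$$
Its energy is $E_\alpha(u)=\|u\|^2+\alpha\|\nabla u\|^2$. Setting $\alpha=0$ in (1) gives the damped Euler equations. The definitions below are those of [3], where our $u$ is written $\bar u$.

**The topology.** The space $\Theta_+$ consists of all $u\in L^\infty_{loc}([0,\infty);H)$ with $\partial_tu\in L^\infty_{loc}([0,\infty);H^{-3})$. It carries the local weak-star topology, which is generated by the functionals
$$
u\mapsto\int_0^b(u,\varphi)\,dt,\qquad u\mapsto\int_0^b\langle\partial_tu,\psi\rangle\,dt, \tag{2}
$$
where $b>0$, $\varphi\in L^1(0,b;H)$ and $\psi\in L^1(0,b;H^3)$. The shifts are $(T(h)u)(t)=u(t+h)$ for $h\ge0$. We write $r$ for restriction of a function from $\mathbb R$ to $[0,\infty)$.

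**The trajectories.** An *approximating sequence* is a sequence of $\alpha_j$-solutions $u_j$ on intervals $[s_j,\infty)$ such that
$$
\alpha_j\to0,\qquad \sup_jE_{\alpha_j}(u_j(s_j))<\infty .
$$

- The Euler trajectory space $\mathcal K_0^+$ consists of the functions $u:[0,\infty)\to H$ such that $u_j(t)\rightharpoonup u(t)$ in $H$ for every $t\ge0$, for some approximating sequence with $s_j=0$.
- For $u\in\mathcal K_0^+$, put $M(u)=\inf\liminf_jE_{\alpha_j}(u_j(0))$, where the infimum is over all such sequences. This is $M_{u,0}(0)$ in [3]. A set $B\subset\mathcal K_0^+$ is *bounded* if $\sup_BM<\infty$.
- The set $\mathcal K_0$ of complete Euler trajectories consists of the functions $u:\mathbb R\to H$ such that $u_j(t)\rightharpoonup u(t)$ in $H$ for every $t\in\mathbb R$, for some approximating sequence with $s_j\to-\infty$.
- For $\alpha>0$, the set $\mathcal K_\alpha$ consists of the $\alpha$-solutions on $\mathbb R$ that are bounded in $V$. The trajectory attractor of (1) is $\mathcal A_{tr}(\alpha)=r\mathcal K_\alpha$.

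**Theorem.** *Let $\mathcal A=r\mathcal K_0$.*

**(a)** *The set $\mathcal A$ is a nonempty bounded subset of $\mathcal K_0^+$. It is compact in $\Theta_+$, and $T(h)\mathcal A=\mathcal A$ for all $h\ge0$. Moreover, $\mathcal K_0\subset L^\infty(\mathbb R;H)\cap W^{1,\infty}(\mathbb R;H^{-3})$.*

*For every neighbourhood $\mathcal O$ of $\mathcal A$ in $\Theta_+$ there is an integer $n\ge1$ such that:*

**(b)** *If $B\subset\mathcal K_0^+$, $\tau\ge0$ and $\sup_BM<e^{\gamma\tau}$, then $T(h)B\subset\mathcal O$ for all $h\ge n+\tau$.*

**(c)** *$\mathcal A_{tr}(\alpha)\subset\mathcal O$ for all $0<\alpha\le1/n$.*

Parts (a) and (b) say that $\mathcal A$ is the trajectory attractor $\mathcal A_{tr}(0)$ and that it is generated by complete trajectories. Part (c) is upper semicontinuity at $\alpha=0$. Together they contain the main theorem of [3], both as stated in its Theorem 1.1 and in the detailed form of its Theorem 5.2 and Corollary 5.3.

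## 2. Previous work and what is new

Trajectory attractors go back to Chepyzhov and Vishik (see [1]) and to Sell [5]. The $M$-functional was introduced by Zelik [7], and the general theory is surveyed in [8]. The attractors for fixed $\alpha>0$ are studied in [4].

The theorem above is due to Ilyin, Kostianko and Zelik [3], and theirs is the only earlier proof I know. After the basic estimates for (1), it proceeds as follows.

1. A relative energy inequality is passed to the limit, giving an integral inequality for the time-dependent $M$-functional (Proposition 4.4).
2. This inequality with test function zero, together with a second Gronwall argument, shows that a sublevel set of $M$ is absorbing.
3. A diagonal selection from a doubly indexed family of approximations shows that limits of $M$-bounded sequences stay in $\mathcal K_0^+$ (Proposition 4.5).
4. Lower semicontinuity of $M$, whose proof is left to the reader, makes the absorbing set compact.
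5. An abstract existence theorem yields the attractor, and the description by $\mathcal K_0$ is stated as a standard corollary.
6. The argument of item 3 is used again for upper semicontinuity (Corollary 5.3).

**What is new is the proof, which needs none of these six steps.** We take closures of sets of Bardina solutions, so we never have to show that a sublevel set of $M$ is closed. Roughly, let $S_n$ consist of the solutions with $\alpha\le1/n$ that stay in a fixed energy ball from time $-n$ onwards. Extending solutions to the past by constants puts all the $S_n$ in one compact space, and there
$$
\mathcal K_0=\bigcap_n\overline{S_n}.
$$
Hence every neighbourhood of $\mathcal A$ contains some $r\overline{S_n}$. This single inclusion gives both attraction and upper semicontinuity. The functional $M$ enters only through its definition. The tools are the Sobolev and Rellich embeddings, Picard's theorem and the Arzelà–Ascoli theorem.

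Several ingredients are borrowed. The estimates in Step 1 are the standard ones from [3, 4]. Intersecting closures of tails is the classical construction of an $\omega$-limit set. Curves in a weakly metrized absorbing ball are the setting of Cheskidov [2]. Vishik, Titi and Chepyzhov [6] studied the joint limit $t\to\infty$, $\alpha\to0$ for the Navier–Stokes-$\alpha$ model, proving convergence to the separately constructed Navier–Stokes attractor. Here the joint limit itself constructs the attractor.

## 3. Proof of the theorem

### Step 1. Two estimates

Let $P$ be the Leray projector. Equation (1) is equivalent to
$$
\partial_tu+\gamma u=N_\alpha(u):=(1-\alpha\Delta)^{-1}P\big(g-\operatorname{div}(u\otimes u)\big). \tag{3}
$$
If $u\in L^4$, then $\operatorname{div}(u\otimes u)\in H^{-1}$. So $N_\alpha$ is a continuous quadratic map from $L^4$ to $V$. Since $V\subset L^4$, equation (3) is an ODE in $V$ whose right side is Lipschitz on bounded sets.

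Pair (3) with $(1-\alpha\Delta)u$. We have $\int(u\otimes u):\nabla u\,dx=0$ for smooth divergence-free $u$, and hence for all $u\in V$ by density. Therefore
$$
\frac d{dt}E_\alpha(u)+2\gamma E_\alpha(u)=2(g,u)\le\gamma E_\alpha(u)+\gamma^{-1}\|g\|^2 .
$$
Integrating, we get for $t\ge s$
$$
E_\alpha(u(t))\le e^{-\gamma(t-s)}E_\alpha(u(s))+\big(1-e^{-\gamma(t-s)}\big)\gamma^{-2}\|g\|^2. \tag{4}
$$
By Picard's theorem and (4), every initial value in $V$ gives a unique $\alpha$-solution for all later times.

The embedding $H^2\subset L^\infty$ gives
$$
|\langle\operatorname{div}(u\otimes u),w\rangle|\le\|u\|^2\|\nabla w\|_{L^\infty}\le c\|u\|^2\|w\|_3 .
$$
The Fourier multipliers $P$ and $(1-\alpha\Delta)^{-1}$ have norm at most $1$ on $H^{-3}$. Thus (3) implies
$$
\|\partial_tu\|_{-3}\le\gamma\|u\|+\|g\|+c\|u\|^2, \tag{5}
$$
with $c$ independent of $\alpha$.

In particular, an approximating sequence has uniformly bounded energy at all times and is uniformly Lipschitz in $H^{-3}$. So $\mathcal K_0^+\subset\Theta_+$ and $T(h)\mathcal K_0^+\subset\mathcal K_0^+$.

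### Step 2. A compact space of curves

Put
$$
R^2=1+\gamma^{-2}\|g\|^2,\qquad L=\gamma R+\|g\|+cR^2 .
$$
Let $Y$ be the closed ball of radius $R$ in $H$, with the metric of $H^{-3}$. The embedding $H\subset H^{-3}$ is compact, so $Y$ is compact and convergence in $Y$ is weak convergence in $H$.

Let $X$ be the set of $L$-Lipschitz maps $\mathbb R\to Y$, with the topology of locally uniform convergence. By the Arzelà–Ascoli theorem, $X$ is a compact metrizable space. Because the Lipschitz constant is fixed, a sequence in $X$ converges if and only if it converges weakly in $H$ at every time.

Every $v\in X$ satisfies $\|v(t)\|\le R$ for all $t$ and $\|\partial_tv(t)\|_{-3}\le L$ for almost all $t$. Hence $X\subset L^\infty(\mathbb R;H)\cap W^{1,\infty}(\mathbb R;H^{-3})$.

*The restriction $r:X\to\Theta_+$ is continuous.* Indeed, let $v_j\to v$ in $X$. The first functional in (2) converges by dominated convergence. For $\psi=\mathbf 1_{(a,a')}w$ with $w\in H^3$, the second equals $\langle v_j(a')-v_j(a),w\rangle$, which converges to its value at $v$. Such $\psi$ span a dense subspace of $L^1(0,b;H^3)$, and the bound $\|\partial_tv_j\|_{-3}\le L$ extends the convergence to every $\psi$.

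### Step 3. The nested sets

For each integer $n\ge1$, let $S_n$ be the set of all $v\in X$ for which there is $\alpha\in(0,1/n]$ such that
$$
v\text{ is an }\alpha\text{-solution on }[-n,\infty)\quad\text{and}\quad E_\alpha(v(t))\le R^2\ \text{ for all }t\ge-n .
$$
Clearly $S_{n+1}\subset S_n$.

We produce elements of $S_n$ by *freezing the past*. Let $u$ be an $\alpha$-solution on $[s,\infty)$ with $E_\alpha(u(s))\le e^{\gamma\tau}$, where $\tau\ge0$. Put
$$
\hat u(t)=u(\max\{t,\,s+\tau\}),\qquad t\in\mathbb R .
$$
By (4), $E_\alpha(\hat u(t))\le R^2$ for all $t$. By (5), $\hat u\in X$. Hence
$$
\hat u\in S_n\qquad\text{whenever }\ \alpha\le1/n\ \text{ and }\ s+\tau\le-n. \tag{6}
$$
In particular, every $S_n$ is nonempty. We claim that, with closures taken in $X$,
$$
\mathcal K_0=\bigcap_{n\ge1}\overline{S_n}. \tag{7}
$$

Suppose $v$ lies in the intersection. Fix a metric on $X$ and choose $v_n\in S_n$ within distance $1/n$ of $v$. The restrictions of $v_n$ to $[-n,\infty)$ form an approximating sequence converging to $v$. So $v\in\mathcal K_0$.

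Conversely, let $v\in\mathcal K_0$ have the approximating sequence $(u_j)$. Choose $\tau\ge0$ with $E_{\alpha_j}(u_j(s_j))\le e^{\gamma\tau}$ for all $j$. Since $s_j\to-\infty$, for each $t$ we have $\hat u_j(t)=u_j(t)$ when $j$ is large. Thus $\hat u_j\to v$ in $X$. For each $n$, (6) gives $\hat u_j\in S_n$ when $j$ is large, so $v\in\overline{S_n}$. This proves (7).

### Step 4. Conclusion

**Proof of (a).** By (7), $\mathcal K_0$ is a decreasing intersection of nonempty compact subsets of $X$. So it is nonempty and compact, and the same holds for its continuous image $\mathcal A$. The stated regularity follows from $\mathcal K_0\subset X$.

By its definition, $\mathcal K_0$ is invariant under time shifts of either sign. Hence $T(h)\mathcal A=\mathcal A$.

Finally, for $v\in\mathcal K_0$ take $v_n\in S_n$ with $v_n\to v$, as above. The approximating sequence $(rv_n)$ shows that $rv\in\mathcal K_0^+$ and $M(rv)\le R^2$.

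**Choice of $n$.** We may assume that $\mathcal O$ is open. The compact sets $\overline{S_n}\setminus r^{-1}(\mathcal O)$ decrease, and by (7) their intersection is empty. So one of them is empty. That is, for some $n$,
$$
r\overline{S_n}\subset\mathcal O. \tag{8}
$$

**Proof of (b).** Let $u\in B$ and $h\ge n+\tau$. Since $M(u)<e^{\gamma\tau}$, the definition of $M$ gives, after passing to a subsequence, an approximating sequence for $u$ with $E_{\alpha_j}(u_j(0))\le e^{\gamma\tau}$ and $\alpha_j\le1/n$ for all $j$. Apply (6) to $u_j(\cdot+h)$, which starts at $s=-h$. It shows that the curves
$$
t\mapsto u_j(\max\{t+h,\tau\})
$$
belong to $S_n$. They converge weakly at every time to $v(t)=u(\max\{t+h,\tau\})$. Hence $v\in\overline{S_n}$, and $T(h)u=rv\in\mathcal O$ by (8).

**Proof of (c).** Let $\alpha\le1/n$ and $u\in\mathcal K_\alpha$. Letting $s\to-\infty$ in (4) gives $E_\alpha(u(t))\le R^2$ for all $t$. Together with (5), this gives $u\in S_n$. So $ru\in\mathcal O$ by (8). ∎

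## 4. Two by-products

The construction also gives two facts that are not stated in [3]. Related results for the Navier–Stokes-$\alpha$ model are in [6].

**Corollary 1 (joint limit).** *Let $\mathcal O$ and $n$ be as in (8), and let $\tau\ge0$. If $\alpha\le1/n$ and $u$ is an $\alpha$-solution on $[0,\infty)$ with $E_\alpha(u(0))\le e^{\gamma\tau}$, then $T(h)u\in\mathcal O$ for all $h\ge n+\tau$.*

*Proof.* Apply (6) to $u(\cdot+h)$ and use (8). ∎

**Corollary 2.** *The attractor $\mathcal A$ is connected.*

*Proof.* Fix $n$. The set $D=\{(\alpha,w)\in(0,1/n]\times V:E_\alpha(w)\le R^2\}$ is path connected: shrink $w$ to $0$, then vary $\alpha$.

For $(\alpha,w)\in D$, let $v_{\alpha,w}$ be the $\alpha$-solution with value $w$ at time $-n$, extended to earlier times by the constant $w$. By (4) and (5) it belongs to $S_n$. The map $(\alpha,w)\mapsto N_\alpha(w)$ is locally Lipschitz from $(0,\infty)\times V$ to $V$. By continuous dependence for ODEs, $v_{\alpha,w}\in X$ therefore depends continuously on $(\alpha,w)$.

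By uniqueness, each $v\in S_n$ agrees on $[-n,\infty)$ with some $v_{\alpha,w}$. Since $X$ is convex, the segment joining these two curves lies in $S_n$. Thus $S_n$ is path connected.

By (7), $\mathcal K_0$ is a decreasing intersection of compact connected sets, so it is connected. So is its continuous image $\mathcal A$. ∎

## Appendix. The case of fixed $\alpha>0$

That $r\mathcal K_\alpha$ is the trajectory attractor of (1) in $C_{loc}([0,\infty);V)$ is background which [3] takes from [4]. Section 3 does not use this fact. For completeness, here is a proof.

Fix $\alpha>0$. Let $u_j$ be $\alpha$-solutions on $[s_j,\infty)$, with $s_j\to-\infty$ and $E_\alpha(u_j(s_j))\le e^{\gamma\tau}$ for some $\tau\ge0$. We claim that a subsequence converges in $V$, locally uniformly in time, to an element of $\mathcal K_\alpha$.

Pass to a subsequence with $\hat u_j\to u$ in $X$. Since $E_\alpha(\hat u_j(t))\le R^2$ and the embedding $V\subset L^4$ is compact, $\hat u_j(t)\to u(t)$ in $L^4$ for every $t$. Hence $N_\alpha(\hat u_j(t))\to N_\alpha(u(t))$ in $V$, with a bound uniform in $j$ and $t$. For $t\ge a_j:=s_j+\tau$, equation (3) gives
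$$
u_j(t)=e^{-\gamma(t-a_j)}u_j(a_j)+\int_{a_j}^te^{-\gamma(t-s)}N_\alpha(\hat u_j(s))\,ds .
$$
By dominated convergence, the right side converges in $V$, locally uniformly in $t$, to $\int_{-\infty}^te^{-\gamma(t-s)}N_\alpha(u(s))\,ds$. This integral must equal $u(t)$. So $u$ is a bounded solution of (3) on $\mathbb R$, which proves the claim.

Elements of $\mathcal K_\alpha$ have energy at most $R^2$, so the claim shows that $r\mathcal K_\alpha$ is compact. It is strictly invariant because $\mathcal K_\alpha$ is invariant under all shifts. Finally, let $w_j$ be $\alpha$-solutions on $[0,\infty)$ with bounded initial energy, and let $h_j\to\infty$. By the claim, a subsequence of $T(h_j)w_j$ converges to a point of $r\mathcal K_\alpha$. This is the attraction property.

## References

[1] V. V. Chepyzhov and M. I. Vishik, *Attractors for Equations of Mathematical Physics*, AMS Colloquium Publications 49, 2002.

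[2] A. Cheskidov, *Global attractors of evolutionary systems*, arXiv:math/0609357.

[3] A. Ilyin, A. Kostianko and S. Zelik, *Trajectory attractors for 3D damped Euler equations and their approximation*, arXiv:2112.13691. Statement numbers refer to the arXiv version.

[4] A. Ilyin, A. Kostianko and S. Zelik, *Sharp upper and lower bounds of the attractor dimension for 3D damped Euler–Bardina equations*, arXiv:2106.09077.

[5] G. R. Sell, *Global attractors for the three-dimensional Navier–Stokes equations*, J. Dynam. Differential Equations 8 (1996), 1–33.

[6] M. I. Vishik, E. S. Titi and V. V. Chepyzhov, *On convergence of trajectory attractors of the 3D Navier–Stokes-$\alpha$ model as $\alpha$ approaches 0*, Sb. Math. 198 (2007), 1703–1736.

[7] S. Zelik, *Asymptotic regularity of solutions of singularly perturbed damped wave equations with supercritical nonlinearities*, Discrete Contin. Dyn. Syst. 11 (2004), 351–392.

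[8] S. Zelik, *Attractors. Then and now*, arXiv:2208.12101.
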